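\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Curvature pinching along the K\"ahler-Ricci flow]
{A note on curvature pinching along the K\"ahler-Ricci flow with positive bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a solution to the normalized K\"ahler-Ricci flow on a compact manifold $M^n$ starts with bisectional curvature at least $\kappa>0$, then its bisectional curvature stays above $c(n)\kappa^{n+3}$ and is pinched after time $(n+2)\log(1/\kappa)+C(n)$. This makes a theorem of Cao and Zhu effective. For $n=1$ we find the optimal order, $\kappa^2\log(1/\kappa)$, and we show that no better order is possible in any dimension. The proof rests on a heat equation for the Schwarzian tensor, which also gives a sharp pinching time for arbitrary initial metrics on $\CP^n$.
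\end{abstract}
\maketitle

\section{The Results}

Let $g(t)$, $0\le t<\infty$, solve the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial g_{i\bar j}}{\partial t}=-R_{i\bar j}+g_{i\bar j}
\end{equation}
on a compact K\"ahler manifold $M^n$, with K\"ahler class $2\pi c_1(M)$. Write $B(t)$ for the minimum of $R(X,\bar X,Y,\bar Y)$ over all pairs of unit $(1,0)$-vectors at time $t$, and put $I_{i\bar jk\bar l}=g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$. The Fubini-Study metric has $\Rm=I/(n+1)$. Throughout, $c$ and $C$ denote positive constants that depend only on $n$.

Cao and Zhu \cite{CZ} proved that $B(0)>0$ implies $\inf_tB(t)>0$, and asked whether one can prove pinching of the bisectional curvature. Our main result bounds $\inf_t B(t)$ and the pinching in terms of $B(0)$ alone.

\begin{theorem}\label{main}
Suppose $B(0)\ge\kappa$, where $0<\kappa\le 1/2$. Then for all $t\ge0$,
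$$B(t)\ge c\,\kappa^{n+3}\quad(n\ge2),\qquad B(t)\ge c\,\kappa^2\log(1/\kappa)\quad(n=1).$$
Moreover, with $p=n+2$ for $n\ge2$ and $p=1$ for $n=1$,
$$\Big|\Rm-\frac{I}{n+1}\Big|^2\le C\kappa^{-p}e^{-t}\qquad\text{for }t\ge p\log(1/\kappa)+C.$$
\end{theorem}

The qualitative theory is well understood. Chen and Tian \cite{CT} proved convergence to a Fubini-Study metric when $B(0)>0$, and Tian and Zhu \cite{TZ}, building on Perelman's work, treated all initial metrics on $\CP^n$. Chen-Sun-Tian \cite{CST} and He-Sun \cite{HS} removed the dependence of the first result on the Frankel conjecture. The noncollapsed ancient solutions with nonnegative bisectional curvature have also been classified, see \cite{Li}. These arguments, like that of \cite{CZ}, do not estimate $\inf_tB(t)$ or the time at which pinching begins, and we know of no earlier such estimate for $n\ge2$. For $n=1$, Andrews and Bryan \cite{AB} obtained explicit curvature bounds by isoperimetric comparison.

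Unlike \cite{CZ}, we do use the theorem of Mori \cite{Mori} and Siu-Yau \cite{SY} that $B(0)>0$ forces $M=\CP^n$. In inhomogeneous coordinates on $\CP^n$, let $\Gamma^k_{ij}=g^{k\bar l}\partial_ig_{j\bar l}$ and set
$$S^k_{ij}=\Gamma^k_{ij}-\frac{\delta^k_i\Gamma^m_{mj}+\delta^k_j\Gamma^m_{mi}}{n+1}\quad(n\ge2),\qquad
Q=\Big(\partial_z\Gamma-\frac12\Gamma^2\Big)dz^2\quad(n=1).$$
A fractional linear change of coordinates adds to $\Gamma$ a term of the form $\delta^k_i\phi_j+\delta^k_j\phi_i$, and for $n=1$ it has zero Schwarzian derivative. So $S$ and $Q$ are global tensors, the classical Schwarzian tensors (see \cite{MM}). Define
$$\Sigma(t)=\sup_M|S|^2_{g(t)}\quad(n\ge2),\qquad \Sigma(t)=\sup_M|Q|_{g(t)}\quad(n=1).$$
The next theorem needs no curvature assumption.

\begin{theorem}\label{pinch}
Every solution to \eqref{flow} on $\CP^n$ satisfies $\Sigma(t)\le e^{-t}\Sigma(0)$, and $|\Rm|\le C(1+e^{-t}\Sigma(0))$ for $t\ge1$. Moreover,
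$$\Big|\Rm-\frac{I}{n+1}\Big|^2\le Ce^{-t}\Sigma(0)\qquad\text{for }t\ge1+\log^+\Sigma(0).$$
In particular, $B(t)\ge\frac1{2(n+1)}$ for $t\ge\log^+\Sigma(0)+C$.
\end{theorem}

Thus $\partial_tg=O(e^{-t/2})$, and one recovers the convergence of the flow on $\CP^n$ without Perelman's entropy. The heat equation behind Theorem \ref{pinch} is the trace-free part of Calabi's third order identity, in the tensor form of Phong-Sesum-Sturm \cite{PSS}. The new point is that the usual error term, which comes from the curvature of a reference metric, is absent.

As recalled in \cite{CZ}, Hamilton observed that the curvature ODE does not preserve the lower bound of the bisectional curvature. Our last result shows that the flow does not preserve it either, even up to a constant factor.

\begin{theorem}\label{example}
For every $n\ge1$ and $0<\kappa\le c$ there is a solution to \eqref{flow} on $\CP^n$ with $B(0)\ge\kappa$ and $\Sigma(0)\le C/\kappa$ such that
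$$\inf_{t\ge 0}B(t)\le C\kappa^2\log(1/\kappa),$$
and such that $\Ric\ge g/2$ fails at every time $t\le\log(1/\kappa)-C$.
\end{theorem}

\begin{remark}
Hence the time $\log^+\Sigma(0)+C$ in Theorem \ref{pinch} is optimal up to the additive constant in every dimension. For $n=1$, the lower bound and the pinching time in Theorem \ref{main} are optimal as well. For $n\ge2$ we have not determined the best exponent in Theorem \ref{main}; it lies between $2$ and $n+3$. The proof gives $B(t)\ge c\kappa/(1+\Sigma(0))$, so the exponent $2$ holds whenever $\Sigma(0)\le C/\kappa$. It would hold in general if the Claim below were true with $p=1$.
\end{remark}

\section{The Proofs}

We mostly work with the unnormalized flow
$$h(s)=(1-s)g(t),\qquad s=1-e^{-t}\in[0,1),\qquad \partial_sh_{i\bar j}=-R_{i\bar j}.$$
The average of its scalar curvature $R=h^{i\bar j}R_{i\bar j}$ is $n/(1-s)$. On functions, $\Delta=h^{i\bar j}\partial_i\partial_{\bar j}$. Lengths are measured in $2\operatorname{Re}(h_{i\bar j}dz^id\bar z^j)$, so that the K\"ahler form $\omega$ is the area form on complex curves. Since $\partial_{\bar q}\Gamma^k_{ij}=-R_{i\bar qj}{}^k$, we have
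\begin{equation}\label{dbar}
\nabla_{\bar q}S^k_{ij}=-W_{i\bar qj}{}^k,\qquad
W_{i\bar qj}{}^k=R_{i\bar qj}{}^k-\frac{\delta^k_iR_{j\bar q}+\delta^k_jR_{i\bar q}}{n+1}.
\end{equation}
For $n\ge 2$ we also have
\begin{equation}\label{alg}
|S|\le C\max\{|\nu(S(e,e))| : e\in T^{1,0},\ \nu\in (T^{1,0})^*,\ |e|=|\nu|=1,\ \nu(e)=0\}.
\end{equation}
Indeed, if $S(e,e)$ is always parallel to $e$, then $S$ is pure trace and so vanishes.

We shall use Klingenberg's estimate in the following form: {\sl a compact K\"ahler manifold with positive holomorphic sectional curvature and sectional curvature at most $K$ has injectivity radius at least $\pi/\sqrt K$.} The usual proof for even-dimensional manifolds \cite[Ch.~13, Prop.~3.4]{dC} applies. It uses the parity and the positivity only to find, along a closed geodesic $\gamma$, a closed parallel normal field with negative second variation, and here $J\gamma'$ is such a field.

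\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We use Theorem \ref{pinch}, whose proof below is independent. The first step is an estimate that does not see the initial upper curvature bound.

\begin{lemma}\label{basic}
If $B(0)\ge\kappa$, then $h(s)$ has bisectional curvature at least $\kappa/2$ for all $s$. Equivalently, $B(t)\ge\frac\kappa2e^{-t}$. Moreover, $h(1/4)$ satisfies $|\nabla^k\Rm|\le C_k\kappa^{-1-k/2}$ and has injectivity radius at least $c\sqrt\kappa$.
\end{lemma}

\begin{proof}
The first part is a known kind of computation, compare \cite{Chen}. In an evolving unitary frame, $(\partial_s-\Delta)\Rm=N(\Rm)$, where
$$N(T)_{i\bar jk\bar l}=T_{i\bar jp\bar q}T_{q\bar pk\bar l}+T_{i\bar lp\bar q}T_{q\bar pk\bar j}-T_{i\bar pk\bar q}T_{p\bar jq\bar l}.$$
If $T_{i\bar j}$ is the Ricci trace of $T$, then
$$N(T+\mu I)_{i\bar jk\bar l}=N(T)_{i\bar jk\bar l}+\mu(h_{i\bar j}T_{k\bar l}+h_{k\bar l}T_{i\bar j}+h_{i\bar l}T_{k\bar j}+h_{k\bar j}T_{i\bar l})+(n+1)\mu^2I_{i\bar jk\bar l}.$$
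Mok \cite{Mok} showed that if $T$ has nonnegative bisectional curvature, then $N(T)\ge0$ on its null pairs. By Hamilton's maximum principle, $\Rm-\frac\kappa2I$ therefore keeps nonnegative bisectional curvature.

Next, Cao's Harnack inequality \cite{Cao} says that for every $(1,0)$-vector $V$,
$$\partial_sR+\nabla_iR\,V^i+\nabla_{\bar i}R\,\bar V^i+R_{i\bar j}V^i\bar V^j+R/s\ge0.$$
So along any path $\gamma(s)$ whose velocity has $(1,0)$-part $V$,
\begin{equation}\label{harnack}
\frac{d}{ds}\big(sR(\gamma(s),s)\big)\ge-s\Ric(V,\bar V).
\end{equation}
Fix $x\in M$ and $s\le1/4$, and choose $y$ with $R(y,3/4)\le4n$. Let $\sigma:[0,1]\to M$ be a minimizing $h(0)$-geodesic from $x$ to $y$, and write $\sigma'$ for the $(1,0)$-part of its velocity. For $a\in[1/4,1/2]$, consider the path that waits at $x$ until time $a$, runs through $\sigma$ during $[a,a+1/4]$, and then waits at $y$. By \eqref{harnack},
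$$sR(x,s)\le3n+4\int_0^1\Ric_{h(a+u/4)}\big(\sigma'(u),\overline{\sigma'(u)}\big)\,du.$$
We average over $a$ and use $\int\Ric\,ds\le h(0)$. With Myers' theorem this gives
$$sR(x,s)\le3n+16\int_0^1|\sigma'|^2_{h(0)}\,du\le C/\kappa.$$
Since the bisectional curvature is nonnegative, $|\Rm|\le CR$. The lemma now follows from Shi's derivative estimates \cite{Shi} and Klingenberg's estimate.
\end{proof}

{\bf Claim.} {\sl At the time $t_0=\log(4/3)$, which corresponds to $s=1/4$, we have $\Sigma(t_0)\le C\kappa^{-p}$.}

\smallskip
We work with the metric $h(1/4)$. Suppose first that $n=1$. By Lemma \ref{basic}, every point is the center of an embedded conformal disc $\{|\zeta|<1\}$ on which the metric is $\kappa e^u|d\zeta|^2$, with $u$ bounded in $C^2$. An inhomogeneous coordinate $z$ is a univalent meromorphic function of $\zeta$. By the Kraus-Nehari theorem \cite{Ne}, its Schwarzian derivative satisfies $|\{z,\zeta\}|\le6$ at $\zeta=0$. As $Q=(u_{\zeta\zeta}-\frac12u_\zeta^2-\{z,\zeta\})d\zeta^2$, we get $|Q|\le C/\kappa$.

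Now let $n\ge2$ and $\Lambda=\sup|S|$. We may assume that $\Lambda\kappa$ exceeds any given dimensional constant. The idea is that if $\Lambda$ is large, then a tiny part of some line carries almost all the curvature of a line bundle of degree one, leaving too little for the rest of the line.

\smallskip
{\it Step 1: the line and the line bundle.} By \eqref{dbar} and Lemma \ref{basic}, we have $|h^{p\bar q}\nabla_p\nabla_{\bar q}S|\le C\Lambda^3$. Interior elliptic estimates at scale $c/\Lambda$ then give $|\nabla S|\le C\Lambda^2$. By \eqref{alg} there are a point $x$ and unit $e,\nu$ at $x$ with $\nu(e)=0$ and $|\nu(S(e,e))|\ge c\Lambda$. Let $\ell$ be the projective line tangent to $e$, and $H\supset\ell$ the hyperplane tangent to $\ker\nu$. Let $L\subset T^*M|_\ell$ be the conormal bundle of $H$. It has degree $-1$.

From now on $e$ and $\nu$ denote local unit sections of $T\ell$ and $L$. Put $A=(\nabla_ee)^\perp$ and $a=|(\nabla_e\nu)^\perp|$. In inhomogeneous coordinates, $T\ell$ and $L$ are spanned by a constant vector and a constant covector. Hence $A=S(e,e)^\perp$ and $(\nabla_e\nu)^\perp=-\nu(S(e,\cdot))^\perp$, so that
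\begin{equation}\label{sff}
|A|\le C\Lambda,\qquad|\nu(S(e,e))|\le a\le C\Lambda.
\end{equation}
Let $\nu^\sharp$ be the unit $(1,0)$-vector dual to $\nu$. The curvature form of $L^*$ is $F\omega$, where
\begin{equation}\label{degree}
F=a^2+R(e,\bar e,\nu^\sharp,\overline{\nu^\sharp})\ge a^2+\frac\kappa2,\qquad\int_\ell F\omega=2\pi.
\end{equation}
Let $D_r\subset\ell$ be the intrinsic ball of radius $r$ about $x$, and set $f(r)=\int_{D_r}F\omega$.

\smallskip
{\it Step 2: bounds for $f$.} The normal bundle of $\ell$ has degree $n-1$. The trace of its curvature is at least $|A|^2\omega$, so $\int_\ell|A|^2\omega\le2\pi(n-1)$. The Gauss curvature of $\ell$ is $G=R(e,\bar e,e,\bar e)-|A|^2$. Thus its negative part satisfies $\int_\ell G^-\omega\le2\pi(n-1)$.

By a theorem of Hartman \cite{Har}, for almost every $r$ the boundary $\partial D_r$ is a finite disjoint union of piecewise smooth simple closed curves. Along a minimizing geodesic from $x$, the polar area density $j$ satisfies $j''=-Gj$, and so $j(r)\le r(1+\int_0^rG^-j)$. Integrating over directions, we find
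\begin{equation}\label{length}
\operatorname{length}(\partial D_r)\le2\pi nr\quad\text{for a.e. }r.
\end{equation}
In particular $\operatorname{area}(D_r)\le\pi nr^2$, while $\operatorname{area}(\ell)=\frac32\pi(n+1)$. By \eqref{degree}, $f(r)\le2\pi-\kappa/2$ for $r\le c$.

By \eqref{sff} and the bound on $\nabla S$, the function $|\nu(S(e,e))|$ is $C\Lambda^2$-Lipschitz on $\ell$. So $a\ge c\Lambda$ on $D_{r_0}$, where $r_0=c/\Lambda$. Also $|G|\le C\Lambda^2$. Geodesics of $\ell$ have curvature at most $C\Lambda$ in $M$, so by Lemma \ref{basic} there is no geodesic loop in $\ell$ shorter than $c/\Lambda$. Hence $\operatorname{area}(D_{r_0})\ge c\Lambda^{-2}$. With $r_1=c\kappa>r_0$, we have shown that
\begin{equation}\label{range}
c\le f(r)\le2\pi-\kappa/2\qquad\text{for }r_0\le r\le r_1.
\end{equation}

\smallskip
{\it Step 3: an isoperimetric inequality.} Let $b(\theta)=\sqrt{\theta(2\pi-\theta)}$ on $[0,2\pi]$, extended periodically. It is a concave increasing function of $\operatorname{dist}(\theta,2\pi\mathbb Z)$, so it is even and subadditive. Take $r\le r_1$ as in \eqref{length}, and let $\gamma$ be a component of $\partial D_r$, of length $l$. Let $e^{i\theta}$ be the holonomy of $L$ around $\gamma$, and let $\lambda=2^{-1/2}\int_\gamma a$. We show that
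\begin{equation}\label{isohol}
b(\theta)\le\lambda+C\kappa^{-1/2}l.
\end{equation}
For a flat ambient bundle and without the error term, this is the isoholonomic inequality of \cite{HoS}.

Since $l$ is less than the injectivity radius, $\gamma$ bounds a disc of area at most $Cl^2$ in $M$. So the holonomy $U$ of $T^*M$ around $\gamma$ has eigenvalues $e^{i\eta}$ with $|\eta|\le\epsilon:=Cl^2/\kappa$. Take a unit section of $L$ along $\gamma$ that is parallel for the connection of $L$, and express it in a parallel unitary frame of $T^*M$. We obtain a curve $\chi$ in the unit sphere of $\mathbb C^n$ with $\langle\chi',\chi\rangle=0$. Its length is $\lambda$, because $L$ is holomorphic and the $(1,0)$-part of a real unit vector has norm $2^{-1/2}$. Parametrize $\chi$ with constant speed on $[0,1]$. Then $\chi(1)=e^{i\theta}U^{-1}\chi(0)$.

With this boundary condition, $\mathcal D=-i\,d/du$ is self-adjoint on $L^2([0,1],\mathbb C^n)$, and its spectrum lies within $\epsilon$ of $\theta+2\pi\mathbb Z$. Suppose $\epsilon<\theta<2\pi-\epsilon$. Then the spectrum misses the interval $(\theta+\epsilon-2\pi,\theta-\epsilon)$, so
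$$0\le\big\langle(\mathcal D-\theta+\epsilon)\chi,(\mathcal D-\theta-\epsilon+2\pi)\chi\big\rangle_{L^2}
=\lambda^2-(\theta-\epsilon)(2\pi-\theta-\epsilon).$$
Thus $b(\theta)^2\le\lambda^2+2\pi\epsilon$. This is trivially true for the remaining $\theta\in[0,2\pi]$, and \eqref{isohol} follows.

\smallskip
{\it Step 4: integration.} By Stokes' theorem, the angles $\theta$ of the components of $\partial D_r$ add up to $\pm f(r)$ modulo $2\pi$. The function $f$ is absolutely continuous, with $f'(r)=\int_{\partial D_r}F\ge\int_{\partial D_r}a^2$. Summing \eqref{isohol}, and using Cauchy-Schwarz and \eqref{length}, we get
$$b(f)\le(\pi nrf')^{1/2}+C\kappa^{-1/2}r\qquad\text{for a.e. }r\in[r_0,r_1].$$
By \eqref{range}, $b(f)\ge c\sqrt\kappa$. Hence $\pi nrf'\ge b(f)^2(1-Cr/\kappa)$, that is,
$$\frac d{dr}\log\frac f{2\pi-f}=\frac{2\pi f'}{b(f)^2}\ge\frac2{nr}-\frac C\kappa.$$
Integrating from $r_0$ to $r_1$ and using \eqref{range} again gives $\frac2n\log(\Lambda\kappa)\le\log(1/\kappa)+C$. So $\Lambda^2\le C\kappa^{-n-2}$, and the Claim is proved.

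\smallskip
Theorem \ref{pinch}, applied with initial metric $g(t_0)$, now gives the pinching estimate. In particular $B(t)\ge c$ for $t\ge p\log(1/\kappa)+C$. Before that time, $B(t)\ge\frac\kappa2e^{-t}\ge c\kappa^{p+1}$ by Lemma \ref{basic}. This proves the theorem for $n\ge2$.

It remains to gain the logarithm for $n=1$. Let $t\ge2$ and $K=1+e^{-t}/\kappa$. By the Claim and Theorem \ref{pinch}, $g(t)$ has curvature at most $CK$. By Klingenberg's estimate, balls of radius $c/\sqrt K$ have area at least $c/K$. The total area is $4\pi$, so the diameter is at most $C\sqrt K$. For $n=1$, \eqref{harnack} reads $\frac d{ds}\log(sR)\ge-|V|^2$. Apply this to the unnormalized flow starting from $g(t-1)$, along paths issuing from a point where $g(t)$ has $R\ge1$. We obtain
$$B(t+1)\ge c\exp(-C_1e^{-t}/\kappa)$$
with an absolute constant $C_1$. If $C_1e^{-t}\le\kappa\log(1/\kappa)$, this is at least $c\kappa$. Otherwise $B(t+1)\ge\frac\kappa2e^{-t-1}\ge c\kappa^2\log(1/\kappa)$. Finally, $B\ge c\kappa$ on $[0,3]$. \qed

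\medskip
\noindent{\bf Proof of Theorem \ref{pinch}.} Let $T=S$ if $n\ge2$, and $T=Q$ if $n=1$.

\begin{lemma}\label{heat}
Along the unnormalized flow, $\partial_sT=h^{p\bar q}\nabla_p\nabla_{\bar q}T$ and
$$(\partial_s-\Delta)|T|^2=-|\nabla^{1,0}T|^2-|\nabla^{0,1}T|^2.$$
\end{lemma}

\begin{proof}
We have $\partial_s\Gamma^k_{ij}=-\nabla_iR_j{}^k$. By the Bianchi identity, this equals $-h^{p\bar q}\nabla_pR_{i\bar qj}{}^k$. Taking trace-free parts and using \eqref{dbar} gives the equation for $S$.

For $n=1$, the identities $\partial_{\bar z}\Gamma=-Rh_{1\bar1}$ and $\partial_s\Gamma=-\partial_zR$ give
$$\nabla_{\bar z}Q=-h_{1\bar1}\nabla_zR,\qquad\partial_sQ=-\nabla_z\nabla_zR,$$
and hence the equation for $Q$.

Finally, let $\Ric$ act on tensors as a derivation, by $+\Ric$ on upper and $-\Ric$ on lower indices. Then $h^{p\bar q}[\nabla_p,\nabla_{\bar q}]T=\Ric\cdot T$. Therefore
\begin{align*}
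\Delta|T|^2&=|\nabla^{1,0}T|^2+|\nabla^{0,1}T|^2+2\operatorname{Re}\langle h^{p\bar q}\nabla_p\nabla_{\bar q}T,T\rangle-\langle\Ric\cdot T,T\rangle,\\
\partial_s|T|^2&=2\operatorname{Re}\langle\partial_sT,T\rangle-\langle\Ric\cdot T,T\rangle,
\end{align*}
and the Ricci terms cancel.
\end{proof}

By the maximum principle, $\sup|T|_{h(s)}$ is nonincreasing. Both $|S|^2$ and $|Q|$ scale like curvature, so $\Sigma(t)\le e^{-t}\Sigma(0)$.

Put $E=\Rm-\frac{R}{n(n+1)}I$. We next show that if $|\Rm|\le2K$ on $M\times[s_*-1/K,s_*]$ and $\Sigma(0)\le\eta K$ with $\eta\le1$, then
\begin{equation}\label{reg}
|E|\le C\sqrt\eta\,K,\qquad|\nabla R|\le C\sqrt\eta\,K^{3/2}\qquad\text{at time }s_*.
\end{equation}
Shi's estimates and the usual derivative estimates for the linear equation in Lemma \ref{heat} give $|\nabla^kT|\le CK^{k/2}\sup|T|$ at time $s_*$, for $k=1,2$. For $n=1$ this suffices, since $E=0$ and $\nabla_{\bar z}Q=-h_{1\bar1}\nabla_zR$. For $n\ge2$, \eqref{dbar} gives $|W|\le C\sqrt\eta K$ and $|\nabla W|\le C\sqrt\eta K^{3/2}$. Tracing over $i,\bar q$ shows that a K\"ahler curvature tensor with $W=0$ is Einstein, and hence has $E=0$. So $E$ is a fixed linear function of $W$. The contracted Bianchi identity gives $|\nabla R|\le C|\nabla E|$, and \eqref{reg} follows.

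\begin{lemma}\label{upper}
For $0<s<1$, the metric $h(s)$ satisfies
$$|\Rm|\le C\Big(\Sigma(0)+\frac1s+\frac1{1-s}\Big).$$
\end{lemma}

\begin{proof}
Fix $s_1$, and let $r=\min\{s_1,1-s_1,1/\Sigma(0)\}$. Let $m$ be the maximum of $(s-s_1+r)|\Rm|$ on $M\times[s_1-r,s_1]$. Suppose it is attained at $(x,s_*)$, and put $K=|\Rm|(x,s_*)$. It suffices to show that $m\le C$, so assume that $m$ is large.

Then $|\Rm|\le2K$ on $M\times[s_*-1/K,s_*]$, and
$$\max\Big\{\Sigma(0),\frac1{s_*},\frac1{1-s_*}\Big\}\le\frac Km.$$
So \eqref{reg} holds with $\eta=1/m$, and $|R(x,s_*)|\ge cK$. The standard bound $R\ge-n/s_*\ge-nK/m$ forces $R(x,s_*)\ge cK$. By \eqref{reg}, $\Ric\ge cKh$ on the ball of radius $c\sqrt{m/K}$ about $x$. For large $m$, Myers' argument shows that this ball is all of $M$. This is impossible, because the average of $R$ is $n/(1-s_*)\le nK/m$.
\end{proof}

For $t\ge1$, consider the unnormalized flow with initial metric $g(t-1)$, and take $s_*=1-e^{-1}$. Lemma \ref{upper} gives the asserted upper bound for $|\Rm|$.

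Suppose in addition that $\eta:=e^{1-t}\Sigma(0)\le1$. Then Lemma \ref{upper} bounds the curvature by $C$ on $[1/4,s_*]$, so \eqref{reg} gives $|E|+|\nabla R|\le C\sqrt\eta$ for $g(t)$. There is a point where $R=n$. If $\eta\le c$, Myers' argument from that point bounds the diameter by $C$, and so $|R-n|\le C\sqrt\eta$. If $\eta\ge c$, the same inequality follows from $|\Rm|\le C$. Thus $|\Rm-I/(n+1)|\le C\sqrt\eta$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{example}.} The initial metric is a K\"ahler quotient of a product of thin cones with rounded tips.

\smallskip
{\it Step 1: the initial metric.} For small $\epsilon>0$, define $x\ge0$ on $\mathbb C$ by $|z|^2=x(1+x)^{1/\epsilon}$. Give $\mathbb C$ the smooth K\"ahler metric $\Theta(x)|dz/z|^2$, where
$$\Theta=\frac{dx}{d\log|z|^2}=\frac{\epsilon x(1+x)}y,\qquad y=\epsilon+(1+\epsilon)x.$$
The function $x$ is the moment map of the rotation, its complex Hessian is $\Theta'$ times the metric, and the curvature is $-\Theta''$. We have
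$$\Theta'=\frac{\epsilon}{1+\epsilon}\Big(1+\frac\epsilon{y^2}\Big)\in[\epsilon/2,1],\qquad\Theta'(0)=1,\qquad\Theta''=-\frac{2\epsilon^2}{y^3},$$
and $\frac12\min(x,\epsilon)\le\Theta\le(n+2)\epsilon$ on $[0,n+1]$.

Take the product metric on $\mathbb C^{n+1}$, and let $\mu=x_0+\dots+x_n$ and $V=\sum z_i\partial_{z_i}$. Let $g(0)$ be the K\"ahler quotient metric on $\CP^n=\{\mu=n+1\}/S^1$. Lines have area $2\pi(n+1)$, so its class is $2\pi c_1$. On the level set, $c\epsilon\le|V|^2=\sum\Theta(x_i)\le C\epsilon$.

To compute the curvature, choose coordinates $(w,\zeta)$ centered at a point of the level set, with $V=\partial_\zeta$. Take a potential $\Phi(w,\sigma)$, where $\sigma=\zeta+\bar\zeta$ and $\Phi_\sigma=\mu$. By adding a polynomial in $w$ to $\zeta$ and then changing $w$, we arrange that $\Phi_{\sigma i}=\Phi_{\sigma ij}=\Phi_{ij\bar k}=0$ at the point. The quotient has potential
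$$\min_\sigma\big(\Phi-(n+1)\sigma\big)=\Phi(w,0)-\frac{(\mu_{i\bar j}w^i\bar w^j)^2}{2|V|^2}+O(|w|^5).$$
If $\tilde R$ is the curvature of the product, then on horizontal vectors
$$R_{i\bar jk\bar l}=\tilde R_{i\bar jk\bar l}+\frac{\mu_{i\bar j}\mu_{k\bar l}+\mu_{i\bar l}\mu_{k\bar j}}{|V|^2}.$$
Consequently $B(0)\ge c\epsilon$ and $|\Rm|\le C/\epsilon$. Moreover, $R\le C\epsilon$ at points where all $x_i\ge1/4$.

In these coordinates, the symbols $\Gamma^k_{ij}$ of both metrics vanish at the point. So if a holomorphic curve is horizontal there, the covariant acceleration of its projection is the horizontal part of its own. Straight lines in $\mathbb C^{n+1}$ project to lines. In the standard coordinates, the Christoffel symbol of each factor has squared norm $(1-\Theta')^2/\Theta\le C/\epsilon$. By \eqref{alg}, $\Sigma(0)\le C/\epsilon$ for $n\ge2$.

For $n=1$ the quotient metric is $\Theta_1|dz/z|^2$, with $1/\Theta_1(x)=1/\Theta(x)+1/\Theta(2-x)$. Here $|\Theta_1''|\le C/\epsilon$, $\Theta_1'(0)=-\Theta_1'(2)=1$ and $\Theta_1\ge c\min(x,2-x,\epsilon)$. So again
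$$|Q|=\Big|\Theta_1''+\frac{1-(\Theta_1')^2}{2\Theta_1}\Big|\le C/\epsilon.$$

\smallskip
{\it Step 2: the pinching time.} The flow $h(s)$ is invariant under the torus. Let $x_i(\cdot,s)$ be the moment map of $X_i=z_i\partial_{z_i}$, normalized to vanish on $\{z_i=0\}$. Then $(x_0,\dots,x_n)$ maps $M$ onto the simplex $\{x_i\ge0,\ \sum x_i=(n+1)(1-s)\}$.

On the open orbit, $h(s)$ has a potential $\varphi$ that depends on $\xi_a=\log|z_a/z_0|^2$ and satisfies
$$\partial_s\varphi=\log\det(\varphi_{ab})=:-\psi,\qquad x_a=\varphi_a+1-s\quad(1\le a\le n).$$
Differentiating this equation, and using that $h(s)$ decreases, we get
\begin{equation}\label{moment}
(\partial_s-\Delta)x_i=-1,\qquad|\nabla x_i|^2=|X_i|^2\le(n+2)\epsilon\qquad(0\le i\le n),
\end{equation}
where $|\nabla u|^2=h^{p\bar q}u_pu_{\bar q}$. At a fixed point of $M$, $x_i$ is nonincreasing in $s$, since it is the integral of $|X_i|^2$ along a fixed backward orbit.

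If $\Ric\ge g/2$ at time $t$, then $h(s)$ has diameter at most $C\sqrt{1-s}$. By \eqref{moment}, $1-s\le C\sqrt{\epsilon(1-s)}$. Hence $t\ge\log(1/\epsilon)-C$.

\smallskip
{\it Step 3: the curvature at the center.} Since $\psi_{p\bar q}=R_{p\bar q}$ and $(\partial_s-\Delta)\psi=0$, the function $P=R+|\nabla\psi|^2$ satisfies
$$(\partial_s-\Delta)P=-|\nabla^{1,0}\nabla^{1,0}\psi|^2\le0.$$
At $s=0$ we have $e^{-\psi}=\prod\Theta(x_i)/\sum\Theta(x_i)$. So $P\le C\epsilon$ at $s=0$ wherever all $x_i\ge1/4$.

Let $\Omega$ be the part of $M\times[0,1-\epsilon]$ where all $x_i\ge\epsilon$. On $M\times[0,1-\epsilon]$ we have $|\Rm|\le C/\epsilon$. This follows from the doubling time estimate for $s\le c\epsilon$, and from Lemma \ref{upper} afterwards. Since $\partial_s\psi=R$ and the $x_i$ are nonincreasing in $s$, we get $|\psi|\le C/\epsilon$ wherever all $x_i\ge\epsilon/2$. By \eqref{moment}, this region contains the ball of radius $c\sqrt\epsilon$ about each point of $\Omega$. The interior gradient estimate for $\Delta\psi=R$ on such a ball gives $P\le C\epsilon^{-3}$ on $\Omega$.

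Put $\beta=1/(2(n+2)\epsilon)$. By \eqref{moment}, $(\partial_s-\Delta)e^{-\beta x_i}\ge\frac\beta2e^{-\beta x_i}$. So
$$u=C_2\epsilon+C_2\epsilon^{-3}\sum_{i=0}^n\Big(e^{-\beta x_i}+e^{-\beta(x_i+s/2-1/4)}\Big)$$
is a supersolution of the heat equation. For a large dimensional constant $C_2$, we have $P\le u$ on the parabolic boundary of $\Omega$, and hence on $\Omega$.

Now take $1-s=4\beta^{-1}\log(1/\epsilon)$ and the point where all $x_i=1-s$. For small $\epsilon$ this point lies in $\Omega$, and $s\ge3/4$. There $R\le u\le C\epsilon$. The scalar curvature of $g(t)$ at this point is therefore at most
$$C\epsilon(1-s)\le C\epsilon^2\log(1/\epsilon).$$
Choosing $\epsilon=C\kappa$ completes the proof. \qed

\end{document}
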